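\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\M}{\mathfrak M_{0,2}}
\newcommand{\A}{\mathscr M_{\mathrm{curv}\geq0}}
\newcommand{\Prob}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Or}{\mathrm O_3(\R)}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Notation}[Definition]{Notation}
\newtheorem{Question}[Definition]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

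\begin{document}

\title[Contracting moduli spaces of RCD(0,2)-structures]{Contracting moduli spaces of RCD(0,2)-structures through curvature measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Navarro's theorem that the moduli space of $\RCD(0,2)$-structures on a compact topological space is contractible whenever it is nonempty. In the main cases (the sphere, the projective plane and the disc), we encode a metric by its curvature measure on the round sphere, normalised to have centre of mass zero. These measures form a convex set, and the contraction is linear.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once a space is known to carry a metric with a given curvature bound, one may ask for the topology of the set of all such metrics up to isometry. For singular metrics, this was studied by Belegradek \cite{Bel} for nonnegatively curved Alexandrov spheres, and by Mondino and Navarro \cite{MN} for $\RCD(0,N)$-spaces. The latter moduli spaces can have nontrivial rational homotopy groups \cite{MN}. For $N=2$, however, Navarro \cite{Nav} proved that they are contractible.

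His proof, the only one we know of, realises the metrics on the sphere, the projective plane and the disc by convex sets in $\R^3$. It rests on Alexandrov's embedding theorem and on the rigidity theorem of Pogorelov and Volkov. Since convex sets can flatten, it also needs separate arguments for each combination of dimensions and symmetries. This suggests the following question, which we answer positively.

\begin{Question}
Can these moduli spaces be contracted without embedding the metrics in $\R^3$, and without singling out degenerate ones?
\end{Question}

\subsection{Basic definitions}

Let $(X,d)$ be a compact geodesic space with a finite Borel measure $\m$ of full support. The triple $(X,d,\m)$ is an \emph{$\RCD(0,2)$-space} if it satisfies the curvature-dimension condition $\CD(0,2)$ of \cite[Definition 1.3]{Stu} and its Sobolev space $W^{1,2}$ is a Hilbert space.

\begin{Definition}
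An \emph{$\RCD(0,2)$-structure} on a compact topological space $X$ is an $\RCD(0,2)$-space $(X,d,\m)$ whose distance induces the given topology. The \emph{moduli space} $\M(X)$ is the set of these structures up to measure-preserving isometry, with the measured Gromov--Hausdorff (mGH) topology.
\end{Definition}

This topology is metrizable. A sequence converges if there are Borel $\epsilon_n$-isometries to the limit, with $\epsilon_n\to0$, under which the measures converge weakly. Omitting the measures gives the Gromov--Hausdorff (GH) topology.

\subsection{Main results}

\begin{Theorem}[Navarro \cite{Nav}]\label{th:main}
For every compact topological space $X$ admitting an $\RCD(0,2)$-structure, $\M(X)$ is contractible.
\end{Theorem}

The three difficult cases are treated at once.

\begin{Notation}\label{not:B}
Let $\Sph\subset\R^3$ be the unit sphere, and let $\Prob$ be the compact space of its Borel probability measures, with the weak topology. Set
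\[
\Prob^*\coloneqq\{\mu\in\Prob:\ \mu(\{x\})<\tfrac12\text{ for all }x\},\qquad
\B\coloneqq\Big\{\mu\in\Prob^*:\ \int x\,d\mu(x)=0\Big\}.
\]
Let $\tau\in\Or$ be $\id$, $-\id$ or $\mathrm{diag}(1,1,-1)$, so that $\Sph/\tau$ is the sphere, the projective plane or the closed disc. We write $\B^\tau$ for the convex set of $\tau$-invariant measures in $\B$, and $Z_\tau$ for the centraliser of $\tau$ in $\Or$.
\end{Notation}

\begin{Theorem}\label{th:sphere}
The space $\M(\Sph/\tau)$ is homeomorphic to $\R^2\times(\B^\tau/Z_\tau)$, and it is contractible.
\end{Theorem}

\subsection{Sketch of the proofs}

Known structure results leave three kinds of spaces: those of dimension at most one, flat surfaces, and the surfaces $\Sph/\tau$. Each moduli space is the image of a convex set, and we contract it along straight lines. For the first two kinds this is elementary.

For the third kind, we attach to $\mu\in\Prob^*$ the conformal metric $d_\mu$ on $\Sph$ with curvature measure $4\pi\mu$, given by an explicit formula. A single application of Jensen's inequality (Lemma \ref{lem:arc}) yields three facts:
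\begin{itemize}
\item $d_\mu$ depends continuously on $\mu$;
\item a sequence can leave $\B$ only by collapsing to dimension at most one;
\item for $\mu,\nu\in\B$, every isometry from $d_\mu$ to $d_\nu$ belongs to $\Or$.
\end{itemize}
The first two extend the uniformisation of smooth spheres to singular ones. The third shows that the contraction is well defined on isometry classes, and it also takes care of the projective plane and the disc.

The ingredients have a long history. The $d_\mu$ are subharmonic metrics in the sense of Reshetnyak \cite{Res}, and the description of singular surfaces by a conformal structure and a measure goes back to him and to Huber \cite{Hub}; see Troyanov \cite{Tro}. Lemma \ref{lem:conv}(ii) is a special case of Reshetnyak's convergence theorem, proved on closed surfaces by Chen and Li \cite{CL}. The conformality in Lemma \ref{lem:rigid} is a special case of Huber's theorem. We do not invoke these results, since nonnegative curvature allows short direct proofs.

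Applying Jensen's inequality to exponentials of potentials is classical (see e.g.\ \cite{BM}). The centre of mass normalisation is that of Hersch \cite{Her} and Douady--Earle \cite{DE}. For smooth metrics, interpolating conformal factors is a standard device \cite{BB,CW}. From \cite{Nav} we keep the reduction to Alexandrov surfaces, the contraction for the interval, and the passage to covers and doubles. Our contribution is to use $\B$ as the parameter space, together with the short proofs of the three facts above. No result of \cite{Bel,MN,Nav} is used.

\subsection*{Organisation of the paper}
Section \ref{sec:prelim} states the results we quote and the contraction principle. Section \ref{sec:one} deals with dimension at most one, and Section \ref{sec:two} with surfaces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structure results}

Surfaces are compact and connected, and may have boundary. A \emph{nonnegatively curved metric} is a length metric of curvature $\geq0$ in the sense of Alexandrov that induces the given topology. For a surface $X$, let $\A(X)$ be the space of isometry classes of such metrics, with the GH topology.

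An $\RCD(0,2)$-space $(X,d,\m)$ other than a point has essential dimension $1$ or $2$ \cite[Theorem 0.1]{BS}. As in \cite{Nav}, we start from the following results.
\begin{itemize}
\item[(R1)] In dimension $1$, $(X,d)$ is a segment or a circle \cite[Theorem 1.1]{KL}. A segment with a fully supported measure is $\CD(0,2)$, or equivalently $\RCD(0,2)$, if and only if the measure has a density that is positive and concave in the interior \cite[Theorem A.2]{CM}.
\item[(R2)] In dimension $2$, $\m=a\mathcal H^2$ for a constant $a>0$ \cite[Corollary 1.3]{Hon}, $X$ is a surface, and $d$ is nonnegatively curved \cite[Theorem 1.1]{LS}. Conversely, all such triples are $\RCD(0,2)$-spaces \cite{Pet,KMS}.
\item[(R3)] If nonnegatively curved surfaces GH-converge to a surface, then they mGH-converge when equipped with $\mathcal H^2$ \cite[Theorem 1.2]{DPG}.
\end{itemize}
By (R2) and (R3), for every surface $X$ the map $[X,d,a\mathcal H^2]\mapsto(a,[X,d])$ is a homeomorphism
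\begin{equation}\label{eq:surface}
\M(X)\simeq\R_{>0}\times\A(X).
\end{equation}

We use basic Alexandrov geometry as found in \cite[Chapter 10]{BBI} and \cite{BGP}. Nonnegative curvature passes to GH limits, to coverings, to quotients by finite isometry groups and, by Perelman's theorem, to doubles. A nonnegatively curved space containing a line splits off a factor $\R$. We also need the following approximation result.
\begin{itemize}
\item[(R4)] Every nonnegatively curved metric on $\Sph$ is a GH limit of smooth metrics on $\Sph$ with Gauss curvature $\geq0$.
\end{itemize}
It goes back to Alexandrov, and is proved by flattening the triangles of a fine triangulation and rounding off the vertices; see \cite[Lemmas 2.3 and 2.4]{IRV}.

\subsection{Convex parametrisations}

Call a map $q\colon C\to M$ between metrizable spaces \emph{proper} if $(\xi_n)$ has a subsequence converging in $C$ whenever $(q(\xi_n))$ converges in $M$. A continuous proper surjection is closed, hence a quotient map.

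\begin{Lemma}\label{lem:convex}
Let $C$ be a metrizable convex subset of a topological vector space, let $o\in C$, and let $q\colon C\to M$ be a continuous proper surjection. Suppose that the fibres of $q$ are the orbits of a group of affine transformations of $C$ fixing $o$. Then $M$ is contractible.
\end{Lemma}

\begin{proof}
The homotopy $(t,q(\xi))\mapsto q((1-t)\xi+to)$ is well defined by the hypothesis on the fibres. It is continuous because $\id_{[0,1]}\times q$ is again a continuous proper surjection.
\end{proof}

\section{Moduli spaces in dimension at most 1}\label{sec:one}

\begin{Proposition}\label{prop:one}
If $X$ is a point, a circle or an interval, then $\M(X)$ is contractible.
\end{Proposition}

\begin{proof}
For a point, the mass identifies $\M(X)$ with $\R_{>0}$. On a circle, short closed arcs are convex and so inherit $\CD(0,2)$. By (R1) the measure has a locally concave density, which is constant by the minimum principle. Thus length and mass identify $\M(X)$ with $\R_{>0}^2$.

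For $I=[0,1]$, let $C$ be the convex set of pairs $(L,\nu)$, where $L>0$ and $\nu$ is a measure on $I$ with a density that is positive and concave on $(0,1)$. Measures carry the weak topology. By (R1), $q(L,\nu)\coloneqq[I,L|\cdot|,\nu]$ is a continuous surjection onto $\M(I)$. Its fibres are the orbits of the reflection $t\mapsto1-t$, which fixes $(1,dt)$.

If $q(L_n,\nu_n)$ converges, then $L_n\to L>0$ and the masses are bounded, so $\nu_n\to\nu$ along a subsequence. By uniqueness of mGH limits, $(I,L|\cdot|,\nu)$ is an $\RCD(0,2)$-structure, that is, $(L,\nu)\in C$. Hence $q$ is proper and Lemma \ref{lem:convex} applies.
\end{proof}

\section{Moduli spaces in dimension 2}\label{sec:two}

\subsection{The torus, the Klein bottle, the cylinder and the M\"obius band}

\begin{Proposition}\label{prop:flat}
If $X$ is a surface with infinite fundamental group that admits an $\RCD(0,2)$-structure, then $\M(X)$ is contractible.
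\end{Proposition}

\begin{proof}
Give $X$ a nonnegatively curved metric. Its universal cover is noncompact with a cocompact isometry group, so it contains a line and splits. Cocompactness excludes the half-plane, so the cover is a Euclidean plane or strip. For the plane, the deck group is a lattice, or is generated by a glide reflection and a translation perpendicular to its axis. For a strip, it acts freely on the middle line, so it is generated by one translation or glide reflection.

After an affine change of coordinates, $X$ is therefore the quotient of $\R\times[-\frac12,\frac12]$ by $(x,y)\mapsto(x+1,\pm y)$, or of $\R^2$ by this map and $(x,y)\mapsto(x,y+1)$. The metric is $Q=a\,dx^2+2b\,dx\,dy+c\,dy^2$. Choosing a reduced lattice basis for the torus, we may take $(a,b,c)$ in the convex set
\[
C\coloneqq\begin{cases}
\{a>0,\ 0\leq2b\leq a\leq c\}&\text{for the torus},\\
\{a>0,\ b=0,\ c>0\}&\text{otherwise}.
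\end{cases}
\]
This gives a continuous surjection $q\colon C\to\A(X)$.

The map $q$ is injective. Indeed, the area is $\sqrt{ac-b^2}$. For the torus, $\sqrt a$ and $\sqrt c$ are the successive minima of the lattice. In the other cases, $\sqrt a$ is the least length of a noncontractible loop, required to be orientation-reversing for the Klein bottle.

The map $q$ is also proper. We have $Q\geq\frac12(a\,dx^2+c\,dy^2)$, and the orbit of $(0,0)$ lies in $\Z^2$. Its distance to $(\frac12,\frac12)$ gives $\Diam^2\geq(a+c)/8$, while $\mathrm{Area}^2\leq ac$. By (R3), $a$ and $c$ thus stay in a compact subset of $\R_{>0}$ along any convergent sequence in $\A(X)$. Hence $q$ is a homeomorphism, and we conclude by \eqref{eq:surface}.
\end{proof}

\begin{Remark}
For the torus this gives $\M(\mathbb T^2)\simeq\R^3\times[0,\infty)$. The space $\R^4$ listed in the arXiv version of \cite{Nav} is the one obtained by allowing only orientation-preserving isometries. Contractibility is unaffected.
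\end{Remark}

\subsection{The sphere, the projective plane and the disc}

\subsubsection{Notations}

On $\Sph$, let $\rho$ be the round distance, $[z,x]$ a shortest round arc, and $B(z,r)\coloneqq\{y:|y-z|\leq r\}$. Arc length, the area measure $dA$ and the Laplacian $\Delta$ are those of the round metric $g_0$.

\begin{Notation}
For $\mu\in\Prob$ and $r\geq0$, set
\[
\lambda^r_\mu(x)\coloneqq\exp\Big(-2\int\log(|x-y|+r)\,d\mu(y)\Big),\qquad
\lambda_\mu\coloneqq\lambda^0_\mu\in[\tfrac14,\infty].
\]
Let $d_\mu(z,x)\in[0,\infty]$ be the infimum of $\int_\gamma\lambda_\mu$ over rectifiable curves $\gamma$ from $z$ to $x$. In particular, $d_\mu\geq\rho/4$.
\end{Notation}

For $r>0$, $\lambda^r_\mu(x)$ is continuous in $(\mu,x)$, and it increases to $\lambda_\mu(x)$ as $r\downarrow0$. So $\lambda_\mu(x)$ is lower semicontinuous in $(\mu,x)$. From $\Delta\log|\cdot-y|=2\pi\delta_y-\frac12dA$ we get, as distributions,
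\begin{equation}\label{eq:curv}
dA-\Delta\log\lambda_\mu=4\pi\mu.
\end{equation}
The curvature form of a smooth metric $e^{2u}g_0$ is $(1-\Delta u)\,dA$. Hence the smooth nonnegatively curved metrics conformal to $g_0$ are exactly the $s\,d_\mu$, where $s>0$ and $\mu\in\Prob$ has a smooth density.

A M\"obius transformation $f$ with conformal factor $|f'|$ satisfies the identity $|f(x)-f(y)|^2=|f'(x)||f'(y)||x-y|^2$. Therefore
\begin{equation}\label{eq:mob}
(\lambda_{f_*\mu}\circ f)\,|f'|=e^{-\int\log|f'|\,d\mu}\,\lambda_\mu .
\end{equation}
So $f$ is a homothety from $d_\mu$ to $d_{f_*\mu}$, and an isometry if $f\in\Or$. Recall that every M\"obius transformation has the form $R\circ T_v$, with $R\in\Or$ and
\[
T_v(x)\coloneqq v+(1-|v|^2)\frac{x+v}{|x+v|^2},\qquad v\in\R^3,\ |v|<1 .
\]

\subsubsection{Convergence lemmas}

\begin{Lemma}\label{lem:arc}
Let $\mu\in\Prob$ and $r=\rho(z,x)\in(0,1]$, and suppose that $m\coloneqq\mu(B(z,2\sqrt r))<\frac12$. Then
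\[
d_\mu(z,x)\leq\int_{[z,x]}\lambda_\mu\leq r\,\lambda^r_\mu(z)\,\theta_\mu(z,r),
\qquad\theta_\mu(z,r)\coloneqq(1+2\sqrt r)^2\,\frac{16^{2m}}{1-2m}.
\]
\end{Lemma}

\begin{proof}
Parametrise $[z,x]$ with constant speed by $w\colon[0,1]\to\Sph$, and put $F(t,y)\coloneqq1+2r/|w(t)-y|$. Since $|z-y|+r\leq|w(t)-y|+2r$,
\[
\lambda_\mu(w(t))\leq\lambda^r_\mu(z)\exp\Big(2\int\log F(t,y)\,d\mu(y)\Big).
\]
Outside $B\coloneqq B(z,2\sqrt r)$ we have $|w(t)-y|\geq\sqrt r$, so these $y$ contribute a factor at most $(1+2\sqrt r)^2$. This settles the case $m=0$. If $m>0$, Jensen's inequality bounds the factor contributed by $B$ by $\frac1m\int_BF(t,y)^{2m}\,d\mu(y)$.

Given $y$, let $w(t_0)$ be a point of the arc nearest to it. Then
\[
|w(t)-y|\geq\tfrac12|w(t)-w(t_0)|\geq r|t-t_0|/\pi,
\]
so $F(t,y)\leq8/|t-t_0|$ and $\int_0^1F(t,y)^{2m}\,dt\leq16^{2m}/(1-2m)$. Fubini's theorem completes the proof.
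\end{proof}

We record two consequences. First, for all $\mu\in\Prob$ and $z\in\Sph$,
\begin{equation}\label{eq:deriv}
\lim_{x\to z}\frac{d_\mu(z,x)}{\rho(z,x)}=\lambda_\mu(z).
\end{equation}
The lower bound holds because $\lambda_\mu$ is lower semicontinuous. For the upper bound we may assume $\lambda_\mu(z)<\infty$. Then $z$ is not an atom, so $\theta_\mu(z,r)\to1$ as $r\to0$.

Second, suppose that $\mu_n\to\mu$ in $\Prob$, and that $\mu(\{z\})<\frac12$ for all $z$ in a compact set $K$. Cover $K$ by finitely many balls $B(z_i,\delta_i)$ with $\delta_i\leq1$ and $\mu(B(z_i,2\delta_i))<\alpha$, for some $\alpha<\frac12$. Let $\delta\coloneqq\min\delta_i$, and let $\nu$ be $\mu$, or $\mu_n$ with $n$ large. For $z\in K$ we have $\nu(B(z,\delta))\leq\alpha$, so $\lambda^r_\nu(z)\leq r^{-2\alpha}\delta^{-2}$ for $r\leq1$. Thus
\begin{equation}\label{eq:holder}
d_\nu(z,x)\leq\int_{[z,x]}\lambda_\nu\leq C_{\alpha,\delta}\,\rho(z,x)^{1-2\alpha}
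\qquad\text{if }z\in K,\ \rho(z,x)\leq\delta^2/4 .
\end{equation}
For $\mu\in\Prob^*$ we can take $K=\Sph$. Then $d_\mu$ is a finite distance inducing the usual topology, and integration along meridians gives $\lambda_\mu\in L^1(dA)$.

\begin{Lemma}[Continuity]\label{lem:conv}
Let $\mu_n\to\mu$ in $\Prob$.
\begin{itemize}
\item[(i)] If $x_n\to x$, then $d_\mu(z,x)\leq\liminf d_{\mu_n}(z,x_n)$ for every $z$.
\item[(ii)] If $\mu\in\Prob^*$, then $d_{\mu_n}\to d_\mu$ uniformly.
\end{itemize}
In particular, $d_\mu$ is nonnegatively curved for every $\mu\in\Prob^*$.
\end{Lemma}

\begin{proof}
(i) We may assume that $x\neq z$ and that the lower limit is a finite limit. Take almost minimising curves $\gamma_n\colon[0,1]\to\Sph$ from $z$ to $x_n$, of constant round speed $\ell_n$. The $\ell_n$ are bounded since $\lambda_{\mu_n}\geq\frac14$. Along a subsequence, $\ell_n\to\ell>0$ and $\gamma_n$ converges uniformly to an $\ell$-Lipschitz curve $\gamma$. By lower semicontinuity and Fatou's lemma,
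\[
d_\mu(z,x)\leq\ell\int_0^1\lambda_\mu(\gamma)\,dt\leq\liminf\ell_n\int_0^1\lambda_{\mu_n}(\gamma_n)\,dt=\lim d_{\mu_n}(z,x_n).
\]

(ii) By \eqref{eq:holder} and the Arzel\`a--Ascoli theorem, it suffices to show that any uniform subsequential limit $d$ of $d_{\mu_n}$ equals $d_\mu$. Part (i) gives $d\geq d_\mu$. The mass of a closed ball is upper semicontinuous in the measure, so Lemma \ref{lem:arc} passes to the limit:
\[
d(z,x)\leq r\,\lambda_\mu(z)\,\theta_\mu(z,r)\qquad\text{if }\rho(z,x)\leq r,\quad 0<r\leq\delta^2/4 .
\]
Here we used that $\lambda^r_\mu\leq\lambda_\mu$ and that $\theta_\mu$ increases with $r$. In this range $\theta_\mu$ is bounded, and it tends to $1$ as $r\to0$ wherever $\lambda_\mu$ is finite.

Let $\gamma\colon[0,\ell]\to\Sph$ have unit round speed and $\int_\gamma\lambda_\mu<\infty$. The function $h(t)\coloneqq d(\gamma(0),\gamma(t))$ is continuous, so by dominated convergence
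\[
h(\ell)=\lim_{r\to0}\int_0^{\ell-r}\frac{h(t+r)-h(t)}r\,dt
\leq\lim_{r\to0}\int_0^\ell\lambda_\mu(\gamma(t))\,\theta_\mu(\gamma(t),r)\,dt=\int_\gamma\lambda_\mu .
\]
Hence $d\leq d_\mu$. The last assertion follows because measures with smooth density are dense in $\Prob$.
\end{proof}

If $d$ is $\tau$-invariant, the distance on $\Sph/\tau$ is $\min\{d(x,y),d(x,\tau y)\}$. Lemma \ref{lem:conv} therefore provides a continuous map
\[
q_\tau\colon\R_{>0}\times\B^\tau\to\A(\Sph/\tau),\qquad q_\tau(s,\mu)\coloneqq[(\Sph,s\,d_\mu)/\tau].
\]

\begin{Lemma}[Properness]\label{lem:proper}
The map $q_\tau$ is proper.
\end{Lemma}

\begin{proof}
Let $q_\tau(s_n,\mu_n)\to[Y]$. After passing to a subsequence, $\mu_n\to\mu$ in $\Prob$, where $\mu$ is $\tau$-invariant and has centre of mass $0$. If $\mu\in\Prob^*$, then Lemma \ref{lem:conv}(ii) and the convergence of diameters show that $s_n$ has a positive finite limit, and we are done.

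Otherwise $\mu(\{p\})\geq\frac12$ for some $p$, and $\int\langle x,p\rangle\,d\mu=0$ forces $\mu=\frac12(\delta_p+\delta_{-p})$. Let $E\coloneqq\Sph\cap p^\perp$. By \eqref{eq:holder}, the $d_{\mu_n}$-diameter of $E$ is bounded by a constant $\ell$. On the other hand $\lambda_\mu(x)=|x-p|^{-1}|x+p|^{-1}$, so $d_\mu(\pm p,E)=\infty$. By Lemma \ref{lem:conv}(i), $R_n\coloneqq d_{\mu_n}(\{p,-p\},E)\to\infty$.

Write $d\coloneqq s_nd_{\mu_n}$. The connected space $(\Sph,d)$ is covered by two closed balls whose radius is the diameter of its quotient. So its diameter is at most some $D$ independent of $n$. Let $x,y$ lie in the closed hemisphere opposite to $p$. Shortest paths from $p$ to $x$ and $y$ meet $E$ at points $x'$ and $y'$. By monotonicity of comparison angles,
\[
\frac{d(x,y)^2-(d(p,x)-d(p,y))^2}{d(p,x)\,d(p,y)}
=2-2\cos\tilde\angle xpy\leq2-2\cos\tilde\angle x'py'\leq\frac{\ell^2}{R_n^2}.
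\]
Hence $d(x,y)\leq|d(p,x)-d(p,y)|+D\ell/R_n$, and likewise with $-p$ in place of $p$.

Cut each hemisphere into $k$ slices according to the distance from the opposite pole. This covers $(\Sph,d)$, and so its quotient, by $2k$ sets of diameter at most $D/k+D\ell/R_n$. In the limit, $Y$ is covered by $2k$ balls of radius $2D/k$, for every $k$. Thus $Y$ has Hausdorff dimension at most $1$, which is impossible for a surface.
\end{proof}

\subsubsection{Realisation and uniqueness}

\begin{Lemma}[Realisation]\label{lem:real}
Every nonnegatively curved metric on $\Sph$ is isometric to $s\,d_\mu$ for some $s>0$ and $\mu\in\B$.
\end{Lemma}

\begin{proof}
The map $q_{\id}$ is continuous and proper, so its image is closed. By (R4) it suffices to treat smooth metrics. By the uniformisation theorem, such a metric is isometric to some $s\,d_\mu$ where $\mu$ has a smooth density.

If $v\to p\in\Sph$, then $T_v(x)\to p$ for all $x\neq-p$. As $\mu$ has no atoms, the map $v\mapsto\int T_v\,d\mu$ extends continuously to the closed unit ball, as the identity on the boundary. By Brouwer's theorem it vanishes at some $v$ with $|v|<1$. Then $(T_v)_*\mu\in\B$, and we conclude by \eqref{eq:mob}.
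\end{proof}

\begin{Lemma}[Uniqueness]\label{lem:rigid}
Let $\mu,\nu\in\B$, and let $f\colon(\Sph,s\,d_\mu)\to(\Sph,s'd_\nu)$ be an isometry. Then $f\in\Or$, $f_*\mu=\nu$ and $s=s'$.
\end{Lemma}

\begin{proof}
After rescaling and composing with a reflection, we may assume that $s'=1$ and that the homeomorphism $f$ preserves orientation. At every $z$ with $\lambda_\mu(z)<\infty$, hence almost everywhere, \eqref{eq:deriv} gives
\begin{equation}\label{eq:stretch}
\lim_{x\to z}\frac{\rho(f(z),f(x))}{\rho(z,x)}=\frac{s\,\lambda_\mu(z)}{\lambda_\nu(f(z))}\in[0,\infty).
\end{equation}
By Stepanov's theorem $f$ is differentiable almost everywhere, and by \eqref{eq:stretch} its differential stretches all directions equally. So $\bar\partial f=0$ almost everywhere in stereographic charts.

Moreover, $\rho(f(x),f(y))\leq4s\int_\gamma\lambda_\mu$ for every rectifiable curve $\gamma$ from $x$ to $y$, and $\lambda_\mu\in L^1$. So in charts $f$ is absolutely continuous on almost every coordinate line, with locally integrable derivatives. Thus $\bar\partial f=0$ as a distribution. By Weyl's lemma $f$ is holomorphic, hence a M\"obius transformation.

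Comparing \eqref{eq:stretch} with \eqref{eq:mob}, we see that $\lambda_\nu/\lambda_{f_*\mu}$ is almost everywhere constant. By \eqref{eq:curv}, $\nu=f_*\mu$. Write $f=R\circ T_v$ with $R\in\Or$. Both $\mu$ and $(T_v)_*\mu$ have centre of mass $0$, so
\[
0=\int\langle T_v(x)-x,v\rangle\,d\mu(x)=2\int\frac{|v|^2-\langle x,v\rangle^2}{|x+v|^2}\,d\mu(x).
\]
If $v\neq0$, then $\mu$ is carried by the two points $\pm v/|v|$, contrary to $\mu\in\Prob^*$. Hence $f=R$, and $s=1$ by \eqref{eq:mob}.
\end{proof}

\subsubsection{The moduli spaces}

\begin{proof}[Proof of Theorem \ref{th:sphere}]
Given $[Y]\in\A(\Sph/\tau)$, let $(\hat Y,\iota)$ be $Y$ with the identity, its universal cover with the deck involution, or its double with the swap, according as $Y$ is a sphere, a projective plane or a disc. Then $\hat Y$ is a nonnegatively curved sphere and $\hat Y/\iota=Y$. Every isometry $Y\to Y'$ lifts to an isometry $\hat Y\to\hat Y'$ intertwining the involutions.

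If $Y=(\Sph,d)/\tau$ for a $\tau$-invariant nonnegatively curved metric $d$, then $(\hat Y,\iota)$ is $(\Sph,d)$ with the involution $\tau$. This is clear for $\tau=\pm\id$. For the reflection, let $x,y$ lie in the upper hemisphere. A shortest path from $x$ to $\tau y$ meets the equator $E$, so
\[
d(x,\tau y)=\min_{z\in E}\big(d(x,z)+d(z,y)\big)\geq d(x,y).
\]
Thus $Y$ is the closed upper hemisphere and $d$ is the metric of its double.

We now show that $q_\tau$ is onto. Given $Y$, Lemma \ref{lem:real} identifies $\hat Y$ with some $(\Sph,s\,d_\mu)$, $\mu\in\B$. By Lemma \ref{lem:rigid}, $\iota$ becomes an orthogonal map preserving $\mu$, with $\iota^2=\id$. Its fixed set is homeomorphic to that of $\tau$, so $R\iota R^{-1}=\tau$ for some $R\in\Or$. Then $[Y]=q_\tau(s,R_*\mu)$.

Next, $q_\tau(s,\mu)=q_\tau(s',\nu)$ if and only if some isometry from $s\,d_\mu$ to $s'd_\nu$ commutes with $\tau$. By Lemma \ref{lem:rigid} and \eqref{eq:mob}, this means that $s=s'$ and $\nu=f_*\mu$ for some $f\in Z_\tau$.

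So $q_\tau$ is a continuous proper surjection whose fibres are the orbits of $Z_\tau$. This group acts affinely and fixes $(1,dA/4\pi)$. Hence $\A(\Sph/\tau)$ is homeomorphic to $\R_{>0}\times(\B^\tau/Z_\tau)$, and it is contractible by Lemma \ref{lem:convex}. We conclude by \eqref{eq:surface}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By (R1) and (R2), $X$ is a point, a circle, an interval or a surface. Propositions \ref{prop:one} and \ref{prop:flat} cover all cases except surfaces with finite fundamental group. By the classification of surfaces these are the three spaces $\Sph/\tau$, to which Theorem \ref{th:sphere} applies.
\end{proof}

\end{document}
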